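\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\Ce}{\mathcal{C}_{\mathrm{ex}}}

\begin{document}
\title{Explicit Capacity-Achieving Codes for\\ Clustered Distributed Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of distributed storage, clustered or not, is established through existence theorems for network codes. We give explicit codes that achieve it for every number of nodes, reconstruction degree, cluster structure, node size and pair of intra- and cross-cluster repair bandwidths, when all surviving nodes help in a repair. Each helper sends stored symbols, selected by the least-recently-used rule of a cache. The newcomer multiplies them by a fixed Cauchy matrix over a field of size linear in the number of nodes. Repair involves no randomness, no rank test and no knowledge of coding vectors, and the file survives every sequence of failures, however long. Symbol length and running time are polynomial. Already for the non-clustered system this gives explicit codes on the whole storage-bandwidth trade-off. We then show that functional repair cannot in general be avoided: exact repair, linear or not, is bounded away from capacity on the middle part of the clustered trade-off. Finally, we determine the ratios of cross- to intra-cluster bandwidth for which exact repair reaches the minimum-storage point. It fails precisely on an explicit interval, which is nonempty if and only if a data collector can contact three whole clusters.
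\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{distributed} storage system (DSS) spreads a file over $n$ nodes so that any $k$ of them suffice to read it, and replaces a failed node using data sent by the others. Dimakis et al.\ \cite{dimakis} found the largest file that can be stored with a given node size and repair bandwidth. Sohn, Choi, Yoon and Moon \cite{sohn} extended this to nodes grouped in clusters, where a helper sends $\beta_I$ symbols within its cluster and only $\beta_c\le\beta_I$ symbols to other clusters.

Both results concern \emph{functional} repair, in which the new node may differ from the lost one. Both rest on the existence of a good network code and do not specify one. Explicit codes are known mainly for \emph{exact} repair, at or near the two ends of the trade-off. In the interior of the non-clustered trade-off, exact repair generally loses capacity \cite{shah,tian433,sasidharan}. The construction of explicit capacity-achieving codes for general parameters is the first open problem listed in \cite{sohn}.

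Two things make the problem hard. After each repair, all $\binom nk$ sets of nodes must be able to decode, and further rank conditions must hold for later repairs to be possible. Moreover, the code changes with each repair, and there is no bound on the number of repairs. Random coefficients from a fixed field fail with positive probability at each step, while the direct way to check a choice is to test exponentially many ranks.

\subsection{Main Contributions}
\subsubsection{Explicit Codes for All Parameters}
We achieve the capacity of \cite{sohn} at every point with a fixed, local repair rule (Theorem~\ref{thm:main}). The case $\beta_I=\beta_c$ is the trade-off of \cite{dimakis} with $n-1$ helpers, for every $k$. To our knowledge, no deterministic polynomial-time scheme covering all of these parameters was known even in that case. The proof also gives the capacity for clusters of unequal sizes (Corollary~\ref{cor:unequal}).

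The construction rests on three observations.
\begin{itemize}
\item Under least-recently-used (LRU) selection, the parity checks of a storage code remain a list of short maximum-distance-separable (MDS) codes. A repair only punctures some of them and replaces one.
\item A code of the largest dimension that survives all failures meets the cut-set bound on \emph{every} set of nodes. So the exponentially many rank conditions need not be checked.
\item The clustered capacity is the sum of a global part and an intra-cluster part, provided the node size is split correctly.
\end{itemize}

\subsubsection{Where Exact Repair Achieves Capacity}
We show that exact repair is bounded away from capacity on the middle part of the clustered trade-off (Theorem~\ref{thm:middle}). When intra-cluster bandwidth is abundant, we give a necessary and sufficient condition for it to achieve capacity (Theorem~\ref{thm:window}). This settles the minimum-storage-regenerating (MSR) point for $0<\beta_c/\beta_I<1/(n-k)$, the range not covered in \cite{sohnexplicit}. The converses apply to all codes, linear or not.

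\subsection{Related Works}
Wu \cite{wu} proved that a fixed finite field supports arbitrarily many functional repairs. There the coefficients are chosen anew at each repair to keep a long list of determinants nonzero. Hollmann and Poh \cite{hollmann} obtained the corner points for $k=n-1$ over small fields, by letting the newcomer encode suitably chosen symbols with an MDS code. Our building block has their parameters and uses that idea. Shum and Hu \cite{shumhu} gave examples of functional repair in which helpers only forward stored symbols.

Gao and Shum \cite{gao1,gao2} recently showed that such help-by-transfer codes achieve the whole non-clustered trade-off. Their coefficients come from a linear realization, over a sufficiently large field, of a family of rank requirements. We therefore do not claim the optimality of help-by-transfer repair as new in the non-clustered case. What is new is that one fixed matrix over a small field serves for all repairs, all $k$ and all cluster structures. We use Gabidulin precoding \cite{gabidulin} to turn rank into decodability, as is done in \cite{rawat,layered} and, for functional repair, in \cite{mital}.

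For clustered storage, Sohn, Choi and Moon \cite{sohnexplicit} constructed exact-repair codes at the minimum-bandwidth point for every $\epsilon=\beta_c/\beta_I$. They also did so at the MSR point for $\epsilon=0$ and for $\epsilon\ge1/(n-k)$. Our exact-repair codes combine the algebra behind the moulin codes of Duursma, Li and Wang \cite{moulin}, whose parameters are those of the cascade codes of Elyasi and Mohajer \cite{cascade}, with the evaluation points of Tamo and Barg \cite{tamobarg}. Our converses follow the non-clustered results of \cite{shah,tian433,sasidharan}. Like Tian's recent solution of the non-clustered exact-repair problem with $k$ helpers \cite{tian}, they use auxiliary variables drawn independently from the individual nodes.

\subsection{Organization}
Section~\ref{sec:back} recalls the model and its capacity. Section~\ref{sec:codes} presents the explicit codes, and Section~\ref{sec:exact} treats exact repair. Section~\ref{sec:future} states what remains open, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

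\section{Background}\label{sec:back}
\subsection{Clustered Distributed Storage System}
There are $n$ nodes in $L\ge2$ clusters of size $n_I=n/L$. Each node stores $\alpha$ symbols. Any $k$ nodes must determine the file, where $n_I<k<n$. Nodes fail one at a time. When node $j$ fails, every other node $i$ sends $\beta_{ij}$ symbols to the newcomer that takes the place of $j$. Here $\beta_{ij}=\beta_I$ if $i$ and $j$ share a cluster, and $\beta_{ij}=\beta_c\le\beta_I$ otherwise. As usual for functional repair, the data collector knows the coding vectors of the symbols it reads.

\subsection{The Capacity}
Choose $k$ nodes by filling one cluster after another. List them in rounds, each round taking one chosen node from every cluster that still has one. The order within a round is arbitrary. We call this a \emph{vertical list}. Let $\rho_i$ be the number of other nodes in the cluster of the $i$th listed node that do not precede it in the list. Thus $\rho_i=n_I-h$ in round $h$. The total bandwidth between the $i$th node and the nodes that do not precede it is
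\begin{equation}\label{eq:omega}
\omega_i=(n-i)\beta_c+\rho_i(\beta_I-\beta_c).
\end{equation}
Theorem~1 of \cite{sohn} states that the capacity under functional repair is
\begin{equation}\label{eq:cap}
\Cf=\sum_{i=1}^k\min\{\alpha,\omega_i\}.
\end{equation}
The upper bound is immediate. If the listed nodes fail in order, the $i$th newcomer has entropy at most $\min\{\alpha,\omega_i\}$ given the earlier newcomers. We use only this direction.

\subsection{Notation Used in the Paper}
We write $[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$, and
\[
r=n-k,\qquad q=\lfloor k/n_I\rfloor,\qquad \epsilon=\beta_c/\beta_I,\qquad \sigma_j=1+r+\dots+r^{j-1},
\]
with $\sigma_0=0$. The number of nodes in the first $h$ rounds of a vertical list is $G_h$. A matrix with $c$ rows is \emph{MDS} if every $c$ of its columns are independent.

\section{Explicit Codes for Clustered DSS}\label{sec:codes}
Let $Q$ be the least power of two with $Q\ge2n$. Fix an $(n-1)\times n$ Cauchy matrix $\Gamma$ over $\F_Q$. Every square submatrix of $\Gamma$ is invertible.

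\subsection{The LRU Unit}
Let $1\le a<m\le n$. An \emph{$(m,a)$-unit} runs on $m$ nodes, numbered $1,\dots,m$. Each node has $a$ slots. A slot holds one symbol, and is either blank or labeled with the name of another node. Node $f$ is repaired as follows.
\begin{enumerate}
\item Each node $i\ne f$ selects its slot labeled $f$, if it has one. Otherwise it selects its first blank slot, if it has one. Otherwise it selects the slot that it has used least recently.
\item Node $i$ sends the symbol $s_i$ in that slot, labels the slot $f$, and marks it as most recently used. The symbol stays in the slot.
\item The newcomer stores $\sum_{i\ne f}\Gamma_{ti}s_i$ in its slot $t$, for $t\in[a]$. All its slots are blank.
\end{enumerate}
The rule is linear over $\F_Q$, so it can be applied to symbols from any vector space over $\F_Q$.

\begin{lemma}\label{lem:unit}
Let $N_0=\sum_{j=0}^{m-1}\min\{a,j\}$. In polynomial time one can compute initial labels, and a vector in $\F_Q^{N_0}$ for each slot of an $(m,a)$-unit, with the following property. After every sequence of repairs, and for every $s\le m$, the vectors held by any $s$ nodes have rank at least
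\[
\sum_{i=1}^{s}\min\{a,m-i\}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:unit}. For example, the $(4,2)$-unit stores five symbols on four nodes, with two symbols per node and one per helper. No exact-repair code approaches this point \cite{tian433}.

\subsection{The Code for the Clustered System}
Both terms of \eqref{eq:omega} are non-increasing in $i$. This allows us to split the node size into a global part $\alpha_c$ and an intra-cluster part $\alpha_I$ without loss. The global part is divided as evenly as possible among $\beta_c$ units that run on all $n$ nodes. In each cluster, the intra-cluster part is divided as evenly as possible among $\beta_I-\beta_c$ units that run on that cluster alone. The file is precoded with a Gabidulin code.

\begin{theorem}\label{thm:main}
For all $(n,k,L)$ and all integers $\alpha\ge0$ and $\beta_I\ge\beta_c\ge0$, this code stores $\Cf$ symbols of $\F_{Q^N}$ for some $N\le n\alpha$, and has the following properties.
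\begin{enumerate}
\item After every finite sequence of failures and repairs, any $k$ nodes determine the file.
\item A helper sends at most $\beta_I$ stored symbols within its cluster and at most $\beta_c$ across clusters. It reads no other symbols, and selects them from its own labels alone.
\item A newcomer only forms $\F_Q$-linear combinations with coefficients from the fixed matrix $\Gamma$.
\item Setup, encoding, repair and decoding are deterministic. Each takes time polynomial in $n$, $\alpha$ and $\beta_I$, independently of the number of earlier repairs.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Coding vectors play no role in repair. For the use of the data collector, each slot can carry its vector as a header, which is updated by the same rule as the data. A header is as long as one symbol and is shared by all stripes of a long file.

The proof does not use the assumptions $L\ge2$ and $k>n_I$, or the equality of the cluster sizes.

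\begin{corollary}\label{cor:unequal}
For clusters of arbitrary sizes and any $k<n$, choose $k$ nodes by filling the smallest clusters first. A cluster of size $n_l$ with $s$ chosen nodes contributes the numbers $n_l-1,\dots,n_l-s$. Sort all these numbers as $\rho_1\ge\dots\ge\rho_k$. Then the capacity is given by \eqref{eq:omega} and \eqref{eq:cap}, and Theorem~\ref{thm:main} holds.
\end{corollary}

\subsection{The Non-Clustered Case}
Setting $\beta_I=\beta_c=\beta$ gives explicit codes of size $\sum_{i=1}^k\min\{\alpha,(n-i)\beta\}$, which is the cut-set bound of \cite{dimakis} for $n-1$ helpers. At the MSR point $(\alpha,\beta)=(r,1)$, a node holds at most $nr^2$ elements of a field of size less than $4n$. By comparison, linear exact-repair MSR codes with $r\ge2$ need sub-packetization $\exp(\Omega(k/r))$ \cite{alrabiah}.

\section{Discussion on Exact Repair}\label{sec:exact}
We now ask when the changing contents of Theorem~\ref{thm:main} can be avoided. Clusters again have equal size.

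An \emph{exact-repair code} consists of finite random variables $W_i$, the node contents, and functions $S_{ij}$ of $W_i$, the repair messages. They satisfy $H(W_i)\le\alpha$ and $H(S_{ij})\le\beta_{ij}$. Each $W_j$ is a function of $(S_{ij})_{i\ne j}$, and any $k$ nodes determine all nodes. The file size is $\mathcal M=H(W_1,\dots,W_n)$.

Let $\Ce$ be the supremum of $\mathcal M/\lambda$ over all $\lambda>0$ and all codes with parameters $(\lambda\alpha,\lambda\beta_I,\lambda\beta_c)$. Clearly $\Ce\le\Cf$. Strict inequality means that capacity cannot even be approached.

\subsection{The Middle of the Trade-off}
\begin{theorem}\label{thm:middle}
Let $n_I\ge4$, and suppose that $\omega_{t+1}\le\alpha<\omega_t$ for some $t$ with $G_1\le t<G_{n_I-2}$. Then
\[
\Ce\le\Cf-\tfrac13(\omega_{t+1}+\beta_I-\alpha)<\Cf .
\]
\end{theorem}

The proof is in Appendix~\ref{app:converse}. The excluded values of $t$ correspond to only three of the $n_I$ rounds of a vertical list.

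\subsection{Abundant Intra-Cluster Bandwidth}
Suppose that $\beta_I\ge\alpha$, as in Theorem~6 of \cite{sohn}. Then only the last $q$ terms of \eqref{eq:cap} can be smaller than $\alpha$, and
\begin{equation}\label{eq:abundant}
\Cf=k\alpha-\sum_{t=0}^{q-1}\bigl(\alpha-(r+t)\beta_c\bigr)^+ .
\end{equation}

\begin{theorem}\label{thm:window}
Let $\beta_I\ge\alpha>0$. Then $\Ce<\Cf$ if and only if
\begin{equation}\label{eq:window}
\frac1{r+q-1}<\frac{\beta_c}{\alpha}<\frac{\sigma_{q-1}}{\sigma_q}.
\end{equation}
\end{theorem}

The converse is proved in Appendix~\ref{app:converse}. Achievability uses the following codes, which are constructed in Appendix~\ref{app:modes}. Define $\alpha_\mu$ and $\beta_\mu$ by
\begin{equation}\label{eq:series}
\sum_{\mu\ge0}\alpha_\mu z^\mu=\frac{(1+z)^q}{1-(r-1)z},\qquad
\sum_{\mu\ge0}\beta_\mu z^\mu=\frac{z(1+z)^{q-1}}{1-(r-1)z}.
\end{equation}

\begin{prop}\label{prop:modes}
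Let $\F$ be a finite field with $|\F|>n$ and $|\F|\equiv1\pmod{n_I}$. For each mode $\mu\in\{0,\dots,q\}$ there is an explicit linear exact-repair code over $\F$ with
\[
\alpha=\beta_I=\alpha_\mu,\qquad\beta_c=\beta_\mu,\qquad\mathcal M\ge k\alpha_\mu-\binom q{\mu+1}.
\]
\end{prop}

\begin{proof}[Proof of achievability in Theorem~\ref{thm:window}]
By \eqref{eq:series}, $\alpha_\mu-r\beta_\mu=\binom{q-1}\mu$. For $\mu=0,1,q-1,q$, the triples $\bigl(\alpha_\mu,\beta_\mu,\binom q{\mu+1}\bigr)$ are respectively
\[
(1,0,q),\qquad\Bigl(r+q-1,\,1,\,\tbinom q2\Bigr),\qquad(\sigma_q,\sigma_{q-1},1),\qquad(r^q,r^{q-1},0).
\]
Space sharing approaches every nonnegative combination of these codes. Put $\delta=\alpha-r\beta_c$.

If $\alpha\ge(r+q-1)\beta_c$, give weight $\beta_c$ to mode $1$ and weight $\alpha-(r+q-1)\beta_c$ to mode $0$. This achieves \eqref{eq:abundant}. If $\delta\le0$, mode $q$ achieves $k\alpha$.

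In the remaining case outside \eqref{eq:window} we have $\delta>0$ and $\beta_c\ge\delta\sigma_{q-1}$. Give weight $\delta$ to mode $q-1$, and spend the rest of $\beta_c$ on mode $q$. The storage used is $\delta\sigma_q+r(\beta_c-\delta\sigma_{q-1})=\alpha$. The file size is at least $k\alpha-\delta\ge\Cf$.
\end{proof}

\subsection{The Minimum-Storage Point}
For $\epsilon<1/r$, the MSR point of \cite[Corollary~2]{sohn} has $\beta_I=\alpha$ and $\beta_c=\epsilon\alpha$. For $\epsilon\ge1/r$, it is achieved by exact repair in \cite{sohnexplicit}. Theorem~\ref{thm:window} therefore gives the following.

\begin{corollary}\label{cor:msr}
Exact-repair codes approach the MSR point of a clustered DSS if and only if
\[
\epsilon\le\frac1{r+q-1}\qquad\text{or}\qquad\epsilon\ge\frac{\sigma_{q-1}}{\sigma_q}.
\]
They do so for every $\epsilon$ if and only if $k<3n_I$.
\end{corollary}

The last statement holds because $\sigma_q/\sigma_{q-1}=r+1/\sigma_{q-1}$ for $q\ge2$. For the parameters $(n,k,L)=(100,85,10)$ used in \cite{sohn}, exact repair fails on an interval that starts at $\epsilon=1/22$ and ends less than $10^{-9}$ below $1/15$. This has no analogue without clusters, where exact repair always achieves the MSR point.

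\section{Further Comments \& Future Works}\label{sec:future}
\subsection{Fewer helpers}
As in \cite{sohn}, all $n-1$ surviving nodes help. Our proof needs this, because it keeps the labels of different nodes consistent. We have no comparable construction when each repair uses an arbitrary smaller set of helpers.

\subsection{Symbol length}
Repair uses only the small field $\F_Q$, but a symbol consists of up to $n\alpha$ elements of it. Whether capacity can always be achieved with symbols of $O(\log n)$ bits at the corner points remains open.

\subsection{The exact-repair capacity}
Theorems~\ref{thm:middle} and~\ref{thm:window} show that $\Ce<\Cf$ in the stated ranges, but they do not determine $\Ce$ there. For $\beta_I<\alpha$, they also do not decide whether $\Ce=\Cf$ near the two ends of the trade-off.

\section{Conclusion}\label{sec:conc}
The capacity of clustered distributed storage is achieved at every point by a cache replacement rule, a fixed Cauchy matrix and a precoding step performed once. The scheme is deterministic, runs in polynomial time and tolerates any number of successive failures. Exact repair cannot replace it on the middle of the trade-off, nor at the minimum-storage point for an explicitly determined range of bandwidth ratios.

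\appendices
\section{Proof of Lemma~\ref{lem:unit}}\label{app:unit}
A \emph{configuration} consists of an ordering $f_1,\dots,f_m$ of the nodes, with the most recently repaired node first, together with the following data.
\begin{itemize}
\item[(i)] \emph{Labels.} Node $f_j$ has exactly one slot labeled $f_t$ for each $t\le\min\{j-1,a\}$, and these slots were last used in the order given by the list. Its other $(a-j+1)^+$ slots are blank.
\item[(ii)] \emph{Checks.} For $t\in[a]$, the block $B_t$ consists of all slots of $f_t$ and all slots labeled $f_t$. It carries an MDS matrix $H_t$ with $a-t+1$ rows and one column for each slot of $B_t$.
\end{itemize}
A \emph{word} is an assignment of elements of $\F_Q$ to all slots whose restriction to each $B_t$ lies in the kernel of $H_t$.

For the initial configuration take any ordering, labels as in (i), and Vandermonde matrices $H_t$. These exist because $|B_t|=a+m-t<Q$. The words form a space of dimension at least $ma-\binom{a+1}2=N_0$. Choose $N_0$ independent words, and give each slot the vector of its $N_0$ entries in them.

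\medskip
\textit{Step 1. A word is determined by any $m-1$ nodes.}

Suppose that a word vanishes outside $f_j$. For $t\le\min\{j-1,a\}$, the slot of $f_j$ labeled $f_t$ is its only slot in $B_t$. That slot is zero, because $H_t$ has no zero column. If $j>a$, this accounts for all slots of $f_j$. If $j\le a$, there remain $a-j+1$ blank slots, all in $B_j$. They are zero because $H_j$ is MDS with $a-j+1$ rows.

\medskip
\textit{Step 2. A repair maps the words of a configuration injectively to words of a new configuration.}

Let $f=f_j$ fail, and move $f$ to the front of the ordering. Consider a helper $f_i$.
\begin{itemize}
\item If $j\le a$ and $i>j$, it selects its slot labeled $f$.
\item If $i<j$ and $i\le a$, it has no slot labeled $f$, and selects a blank slot.
\item Otherwise $i,j>a$. It has no slot labeled $f$ and no blank slot, so it selects the slot labeled $f_a$.
\end{itemize}
In each case (i) holds for the new ordering. The only label that can be overwritten by a different one is $f_a$, and this happens only if $j>a$.

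We next give matrices for the new blocks $B'_t$.
\begin{itemize}
\item The block $B'_1$ consists of the selected slots and the slots of the newcomer. It satisfies the $a$ checks $[\,\Gamma'\mid -I\,]$, where $\Gamma'$ is a submatrix of $\Gamma$. This matrix is MDS, since all square submatrices of $\Gamma'$ are invertible.
\item For $t<\min\{j,a\}$, the block $B'_{t+1}$ is $B_t$ without the single slot of $f$. Take a basis of the combinations of rows of $H_t$ that vanish in that column, and delete the column. This gives $a-t$ checks. They form an MDS matrix, because any $a-t$ of the remaining columns of $H_t$ are independent modulo the deleted one.
\item For $j<t\le a$, the node $f$ has no slot in $B_t$. Hence $B'_t=B_t$, and we keep $H_t$.
\end{itemize}
This gives (ii). The repair changes no symbol outside $f$, so it is injective on words by Step~1.

\medskip
\textit{Step 3. In any configuration, the words that vanish outside a set $O$ of $e$ nodes form a space of dimension at most $\sum_{j=0}^{e-1}\min\{a,j\}$.}

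Imagine repairing the nodes $o_0,\dots,o_{e-1}$ of $O$ in this order. Before $o_j$ is replaced it helps $j$ times, so it reads at most $\min\{a,j\}$ of its original slots. Which slots it reads depends only on the labels.

Suppose that a word vanishes outside $O$ and on all these slots. By induction along the $e$ repairs, every message and every new symbol is zero. The final word is thus zero, and by Step~2 so was the original one. This proves the bound.

\medskip
By Step~2, after any sequence of repairs the $N_0$ coordinates of the stored vectors are independent words of the current configuration. Apply Step~3 to the complement of a set of $s$ nodes. The vectors on those $s$ nodes have rank at least
\[
N_0-\sum_{j=0}^{m-s-1}\min\{a,j\}=\sum_{i=1}^s\min\{a,m-i\}.
\]
This proves the lemma.

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:unequal}}\label{app:main}
Let the cluster sizes be $n_1\le\dots\le n_L$. Let $K^*$ be the set of $k$ nodes chosen in Corollary~\ref{cor:unequal}, with its numbers $\rho_i$. Letting the nodes of $K^*$ fail in the order of these numbers gives the upper bound \eqref{eq:cap}, as in Section~\ref{sec:back}. For the construction, put $D=\beta_I-\beta_c$ and assume that $\Cf>0$.

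\medskip
\textit{Step 1. Splitting the node size.}

Put $u_i=(n-i)\beta_c$ and $v_i=\rho_iD$ for $i\in[k]$, and $u_{k+1}=v_{k+1}=0$. Both sequences are non-increasing. If $\alpha\ge\omega_1$, let $(\alpha_c,\alpha_I)=(u_1,v_1)$. Otherwise let $t$ be the last index with $\omega_t>\alpha$, and choose integers
\[
u_{t+1}\le\alpha_c\le u_t,\qquad v_{t+1}\le\alpha_I\le v_t,\qquad\alpha_c+\alpha_I=\alpha .
\]
In both cases $\alpha_c+\alpha_I\le\alpha$, and
\begin{equation}\label{eq:split}
\min\{\alpha_c,u_i\}+\min\{\alpha_I,v_i\}=\min\{\alpha,\omega_i\}\qquad(i\in[k]).
\end{equation}

\medskip
\textit{Step 2. Assembling the units.}

Suppose that a storage budget $A$ and a bandwidth $b\ge1$ are given on $m$ nodes. Write $\min\{A,(m-1)b\}$ as a sum of $b$ integers $a_1,\dots,a_b$ that differ by at most one. Run an $(m,a_p)$-unit for each nonzero $a_p$. If $b=0$, run no unit.

For each integer $0\le j\le m-1$, either all $a_p\le j$ or all $a_p\ge j$. Hence $\sum_p\min\{a_p,j\}=\min\{A,jb\}$. Place the vectors of different units in independent spaces. By Lemma~\ref{lem:unit}, any $s$ nodes then always have rank at least $\sum_{i=1}^s\min\{A,(m-i)b\}$.

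Do this on all $n$ nodes with $(A,b)=(\alpha_c,\beta_c)$, and in each cluster with $(A,b)=(\alpha_I,D)$. The units of a cluster ignore failures in other clusters. A node stores at most $\alpha$ symbols. A helper sends at most $\beta_c$ symbols across clusters and at most $\beta_c+D=\beta_I$ within its cluster.

All vectors lie in a direct sum $\F_Q^N$ with $N\le n\alpha$. At every time, a set $K$ of $k$ nodes, with $s_l$ nodes in cluster $l$, has rank at least
\begin{equation}\label{eq:rank}
\sum_{i=1}^k\min\{\alpha_c,u_i\}+\sum_{l=1}^L\sum_{h=1}^{s_l}\min\{\alpha_I,(n_l-h)D\}.
\end{equation}

\medskip
\textit{Step 3. The set $K^*$ minimizes \eqref{eq:rank}.}

For an integer $\tau\ge0$, let $c(K)$ count the pairs $(l,h)$ with $h\le s_l$ and $n_l-h\le\tau$. The summand in the double sum is non-decreasing in $n_l-h$. It therefore suffices to show that $c(K)\le c(K^*)$ for every $\tau$.

Put $w_l=\min\{n_l,\tau+1\}$ and $e_l=n_l-w_l$, so that $c(K)=\sum_l(s_l-e_l)^+$. For $T=\{l:s_l>e_l\}$ we have
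\begin{equation}\label{eq:count}
c(K)\le\min\Bigl\{\sum_{l\in T}w_l,\ k-\sum_{l\in T}e_l\Bigr\}.
\end{equation}
Add to $T$ all clusters with $e_l=0$. The other members of $T$ have $w_l=\tau+1$; replace them by the same number of smallest clusters with $e_l>0$. Neither change decreases the right side of \eqref{eq:count}, and now $T$ is an initial segment of $[L]$.

If $K^*$ contains all clusters in $T$, then $c(K^*)\ge\sum_{l\in T}w_l$. Otherwise $K^*$ lies inside their union, and $c(K^*)\ge k-\sum_{l\in T}e_l$. Hence $c(K)\le c(K^*)$.

By \eqref{eq:split}, the value of \eqref{eq:rank} at $K^*$ is $\Cf$. So any $k$ nodes always have rank at least $\Cf$.

\medskip
\textit{Step 4. Precoding.}

Identify $\F_Q^N$ with $\F_{Q^N}$. This field can be constructed deterministically in polynomial time, since its characteristic is two \cite{shoup}. For a file $(c_0,\dots,c_{\Cf-1})$ over $\F_{Q^N}$, put
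\[
P(z)=\sum_{i=0}^{\Cf-1}c_iz^{Q^i}.
\]
A slot with vector $\theta$ stores $P(\theta)$. Since $P$ is $\F_Q$-linear, this remains true after each repair.

A data collector thus knows $P$ on a subspace with at least $Q^{\Cf}$ elements. This exceeds the degree of $P$, so the file is determined, and it is found by solving a linear system in the $c_i$. The size of the labels and vectors does not depend on the number of repairs, so all running times are as stated.

\section{Proofs of Theorem~\ref{thm:middle} and the Converse of Theorem~\ref{thm:window}}\label{app:converse}
Fix an exact-repair code and put $g=\Cf-\mathcal M$. All bounds on $g$ below are homogeneous in the parameters, so they also bound $\Cf-\Ce$.

\subsection{A Recursive Inequality}
For a set $K$ of nodes and $i\in K$, put
\[
\Delta(K)=|K|\alpha-H(W_K),\qquad\delta_i(K)=\alpha-\sum_{o\notin K}\beta_{oi}.
\]
Exact repair of node $i$ gives $H(W_i\mid W_{K\setminus i})\le\sum_{o\notin K}\beta_{oi}$, and so
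\begin{equation}\label{eq:remove}
\Delta(K\setminus i)\le\Delta(K)-\delta_i(K).
\end{equation}
For a node $o$ and a nonempty set $J\not\ni o$, define
\begin{equation}\label{eq:X}
X(o;J)=\sup_Z\Bigl[I(Z;W_o)-\sum_{i\in J}I(Z;W_o\mid S_{oi})\Bigr].
\end{equation}
Here $Z$ ranges over finite random variables jointly distributed with $W_o$. The bracket depends only on the law of $(Z,W_o)$. We have $0\le X(o;J)\le\alpha$ and $X(o;\{i\})\le\beta_{oi}$.

\begin{lemma}\label{lem:rec}
Let $j\in J\subseteq K$ and $|J|\ge2$. Then
\[
X(j;J\setminus j)\ge\sum_{i\in J}\delta_i(K)-(|J|-1)\Delta(K)+\sum_{o\notin K}X(o;J).
\]
\end{lemma}
\begin{proof}
Let $O$ be the complement of $K$, and write $S_{Oi}=(S_{oi})_{o\in O}$. For each $o\in O$, draw $Z_o$ from $W_o$ through an arbitrary channel, using independent randomness for different $o$. We evaluate the bracket defining $X(j;J\setminus j)$ at $Z=(Z_O,W_{K\setminus j})$. Put $\eta=\alpha-H(W_j)\ge0$.

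Since $W_j$ is a function of $W_{K\setminus j}$ and $S_{Oj}$,
\begin{equation}\label{eq:a}
I(Z;W_j)\ge H(W_j)-\sum_{o\in O}H(S_{oj}\mid Z_o)\ge\delta_j(K)-\eta+\sum_{o\in O}I(Z_o;S_{oj}).
\end{equation}
Now let $i\in J\setminus j$ and $E=W_{K\setminus\{i,j\}}$. Since $W_i$ is a function of $(E,S_{ji},S_{Oi})$,
\[
I(Z;W_j\mid S_{ji})\le I(E;W_j\mid S_{ji})+I(S_{Oi};W_j\mid S_{ji},E)+I(Z_O;W_j\mid S_{ji},E,S_{Oi}).
\]
The first term is at most $I(E;W_j)$, because $S_{ji}$ is a function of $W_j$. The second is at most
\[
H(S_{Oi})-H(S_{Oi}\mid W_j,E)\le\sum_{o\in O}\beta_{oi}-H(W_i\mid W_j,E).
\]
The third is at most
\[
\sum_{o\in O}H(Z_o\mid S_{oi})-H(Z_O\mid W_{[n]})=\sum_{o\in O}I(Z_o;W_o\mid S_{oi}).
\]
Moreover,
\[
I(E;W_j)-H(W_i\mid W_j,E)=H(E)+H(W_j)-H(W_K)\le\Delta(K)-\alpha-\eta .
\]
Therefore
\begin{equation}\label{eq:b}
I(Z;W_j\mid S_{ji})\le\Delta(K)-\delta_i(K)-\eta+\sum_{o\in O}I(Z_o;W_o\mid S_{oi}).
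\end{equation}
Subtract \eqref{eq:b}, for all $i\in J\setminus j$, from \eqref{eq:a}. The terms in $\eta$ add up to $(|J|-2)\eta\ge0$. Since $I(Z_o;S_{oj})=I(Z_o;W_o)-I(Z_o;W_o\mid S_{oj})$, the terms in $Z_o$ form the bracket of \eqref{eq:X}. Taking the supremum over the channels proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:middle}}
Position $t+1$ lies in a round $h$ with $2\le h\le n_I-2$. Let $l,i,j$ be any three nodes of one cluster. Choose a vertical list that contains this whole cluster, has $i$ at position $t+1$, has $l$ earlier, and has $j$ later. Let $P$ be the set of its first $t$ nodes. Put $K=P\cup\{i,j\}$ and $\omega=\omega_{t+1}$.

We have $\Cf=t\alpha+\sum_{s>t}\omega_s$. The sum is the total of $\beta_{vv'}$ over the unordered pairs $\{v,v'\}$ that avoid $P$ and contain a listed node. It is therefore unchanged if the listed nodes outside $P$ are reordered so that $i$ and $j$ come first. Then $i$ and $j$ contribute $\omega$ and $\omega-\beta_I$. By exact repair, the remaining terms bound the entropy of the remaining listed nodes given $W_K$. Hence
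\[
H(W_K)\ge t\alpha+2\omega-\beta_I-g .
\]
The three nodes share a cluster, so
\[
\delta_l(K)=\delta_i(K)=\delta_j(K)=\delta':=\alpha-\omega+\beta_I,\qquad\Delta(K)\le2\delta'-\beta_I+g .
\]
Lemma~\ref{lem:rec} with $J=\{l,i,j\}$ gives
\begin{equation}\label{eq:triple}
X(l;\{i,j\})\ge3\delta'-2\Delta(K)\ge2\beta_I-\delta'-2g .
\end{equation}
The final bound holds for every choice of three nodes in one cluster.

The set $K$ contains $h+1<n_I$ nodes of the cluster, so the cluster has a node $o\notin K$. Apply Lemma~\ref{lem:rec} with $J=\{i,j\}$, and apply \eqref{eq:triple} to the nodes $o,i,j$:
\[
\beta_I\ge X(j;\{i\})\ge2\delta'-\Delta(K)+X(o;\{i,j\})\ge\beta_I-g+2\beta_I-\delta'-2g .
\]
Thus $3g\ge2\beta_I-\delta'=\omega+\beta_I-\alpha$. This is positive, because $\alpha<\omega_t\le\omega_{t+1}+\beta_I$.

\subsection{Converse of Theorem~\ref{thm:window}}
Put $\beta=\beta_c$ and $\delta=\alpha-r\beta$. Condition \eqref{eq:window} says that $\delta<(q-1)\beta$ and $\beta<\sigma_{q-1}\delta$. In particular $\beta,\delta>0$ and $q\ge3$.

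For $p\in[q]$, let $x_p$ be the minimum of $X(o;J)$ over all $o$ and $J$ such that $|J|=p$ and the $p+1$ nodes lie in distinct clusters. Such choices exist because $q<L$. We have $x_p\ge0$ and $x_1\le\beta$.

\medskip
\textit{Case 1: $\delta\le\beta$.} By \eqref{eq:abundant}, every set $K$ of $k$ nodes has $\Delta(K)=\delta+g$. Let $p<q$, and let $J$ consist of $p+1$ nodes in distinct clusters. Choose $K$ to contain these clusters. Then $\delta_i(K)=\delta$ for $i\in J$, and Lemma~\ref{lem:rec} gives
\[
x_p\ge\delta-pg+rx_{p+1}.
\]
Iterating from $p=1$ yields $\beta\ge\sigma_{q-1}\delta-g\sum_{p=1}^{q-1}pr^{p-1}$. Therefore
\[
g\ge\frac{\sigma_{q-1}\delta-\beta}{\sum_{p=1}^{q-1}pr^{p-1}}>0 .
\]

\medskip
\textit{Case 2: $\delta>\beta$.} Let $s=\lfloor\delta/\beta\rfloor$, so that $1\le s\le q-2$. Put $\delta'=\delta-(s-1)\beta<2\beta$ and $r'=r+s-1$.

Let $J$ consist of two or three nodes in distinct clusters. Choose $k$ nodes that contain $q$ whole clusters, including those of $J$. By \eqref{eq:abundant}, this set has
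\[
\Delta=g+\sum_{t=0}^{s}(\delta-t\beta).
\]
Remove one node from each of $s-1$ of these whole clusters that do not meet $J$. This is possible because $s-1\le q-3$. Call the result $K$.

By \eqref{eq:remove}, the successive removals decrease $\Delta$ by at least $\delta,\delta-\beta,\dots,\delta-(s-2)\beta$. Hence $\Delta(K)\le2\delta'-\beta+g$. The $r'$ nodes outside $K$ lie in clusters that do not meet $J$, so $\delta_i(K)=\delta'$ for $i\in J$. Lemma~\ref{lem:rec} now gives
\[
x_2\ge2\beta-\delta'-2g,\qquad\beta\ge x_1\ge\beta-g+r'x_2 .
\]
Therefore $g\ge r'(2\beta-\delta')/(2r'+1)>0$.

\section{Proof of Proposition~\ref{prop:modes}}\label{app:modes}
\textit{The algebra.} Let $\mathcal A$ be the graded $\F$-algebra with generators $v_1,\dots,v_{r-1},w_1,\dots,w_q$ of degree one and relations
\[
w_i^2=0,\qquad w_iw_j=-w_jw_i,\qquad v_iw_j=-w_jv_i .
\]
It is the graded tensor product of a tensor algebra and an exterior algebra. A basis consists of the products of a word in the $v_i$ and an increasing product of distinct $w_j$. Its part $\mathcal A_\mu$ of degree $\mu$ therefore has dimension $\alpha_\mu$, and
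\[
\alpha_{\mu+1}=(r-1)\alpha_\mu+\binom q{\mu+1}.
\]

For a nonzero linear form $\varphi$ on $\mathcal A_1$, define a linear map $\partial$ by $\partial1=0$ and
\begin{equation}\label{eq:der}
\partial(uc)=\varphi(u)c-u\,\partial c\qquad(u\in\mathcal A_1).
\end{equation}
On the free algebra this is an antiderivation. It kills $u^2$ and $uu'+u'u$ for all $u,u'$ of degree one, so it is well defined on $\mathcal A$. Equation \eqref{eq:der} gives $\partial^2(uc)=u\,\partial^2c$, and so $\partial^2=0$.

If $\partial c=0$ and $\varphi(u)=1$, then $c=\partial(uc)$. Thus the kernel of $\partial$ equals its image. The ranks of $\partial$ on $\mathcal A_\mu$ and $\mathcal A_{\mu+1}$ consequently add up to $\alpha_\mu$, and its rank on $\mathcal A_0$ is zero. By \eqref{eq:series}, its rank on $\mathcal A_\mu$ is $\beta_\mu$.

\medskip
\textit{The code.} Give the nodes distinct points $x_i\in\F^*$, so that each cluster is a coset of the subgroup of order $n_I$. Then $y_i=x_i^{n_I}$ is nonzero, is constant on each cluster, and differs between clusters. Put
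\[
u_i=\sum_{j=1}^{r-1}x_i^jv_j+\sum_{j=1}^qy_i^{L-j}w_j .
\]
Node $i$ stores $c_i\in\mathcal A_\mu$, subject to
\begin{equation}\label{eq:checks}
\sum_{i=1}^nc_i=0,\qquad\sum_{i=1}^nu_ic_i=0 .
\end{equation}
The code has dimension at least $n\alpha_\mu-\alpha_\mu-\alpha_{\mu+1}=k\alpha_\mu-\binom q{\mu+1}$.

\medskip
\textit{Reconstruction.} Suppose that a nonzero codeword is supported on at most $r$ nodes. Let $p$ be the largest number of letters $v_j$ in a basis element occurring in it, and let $c'_i$ be the part of $c_i$ with exactly $p$ such letters.

The first check gives $\sum_ic'_i=0$. The part of the second check with $p+1$ such letters is $\sum_jv_j\sum_ix_i^jc'_i=0$. Comparing first letters, we obtain $\sum_ix_i^jc'_i=0$ for all $0\le j<r$. This Vandermonde system forces every $c'_i$ to be zero, a contradiction. Hence any $k$ nodes determine the codeword.

\medskip
\textit{Repair.} Let node $f$ fail. Let $\psi$ be the polynomial of degree $L-1$ with $\psi(y_i)=1$ on the cluster of $f$ and $\psi(y_i)=0$ on the other clusters. Its roots are nonzero, so $\psi(0)\ne0$.

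Each power $y_i^e$ with $1\le e\le L-1$ is a fixed coordinate of $u_i$. For $e\ge L-q$ it is the coefficient of $w_{L-e}$. For $e<L-q$ it is the coefficient of $v_{en_I}$, since $en_I\le n-(q+1)n_I\le r-1$. Hence there is a nonzero linear form $\varphi$ with $\varphi(u_i)=\psi(y_i)-\psi(0)$ for all $i$.

Apply the corresponding map $\partial$ to the second check in \eqref{eq:checks}, and add $\psi(0)$ times the first. This gives
\[
\sum_{i=1}^n\bigl(\psi(y_i)c_i-u_i\,\partial c_i\bigr)=0 .
\]
A helper in the cluster of $f$ sends $c_i$. Every other helper sends $\partial c_i$, which takes $\beta_\mu$ symbols. The newcomer then knows $(I-T)c_f$, where $Tc=u_f\,\partial c$.

By \eqref{eq:der}, $T^2=\varphi(u_f)T=(1-\psi(0))T$. So $I-T$ has the inverse $I+T/\psi(0)$, and the newcomer recovers $c_f$.

\end{document}
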